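\documentclass[acmlarge,nonacm]{acmart}

\setcopyright{none}
\usepackage{amsmath}
\usepackage{mathpartir}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage{cleveref}

\allowdisplaybreaks

\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Univ}{\mathsf{U}}
\newcommand{\ax}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\CTS}{\ensuremath{\mathsf{CT}_\Sigma}}
\newcommand{\su}{\mathsf{succ}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\quo}{\mathsf{quote}}
\newcommand{\con}{\mathsf{c}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\cd}{\mathsf{code}}
\newcommand{\vl}{\mathsf{val}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\El}{\mathbf{El}}
\newcommand{\Nm}{\mathsf{Nm}}
\newcommand{\Ne}{\mathsf{Ne}}
\newcommand{\SPi}{\widehat{\Pi}}
\newcommand{\True}{\mathbf{T}}
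\newcommand{\intp}[1]{\llbracket #1 \rrbracket}
\newcommand{\gn}[1]{\ulcorner #1 \urcorner}
\newcommand{\sep}{\;|\;}

\begin{document}

\title{Layered Models of Church's Thesis and Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove with a 2-layered model that the Calculus of Inductive Constructions is
  consistent with Church's thesis, global choice and Markov's principle together. We
  also show that proof irrelevance destroys this consistency, and we determine which
  combinations of ten common axioms can accompany Church's thesis.
\end{abstract}

\maketitle

\section{Introduction}

In constructive mathematics, Church's thesis is the axiom that every function on the
natural numbers is computed by a program. \citet{forster2021} studied it in the
Calculus of Inductive Constructions (CIC), the type theory behind Rocq, where it serves
as the starting point of synthetic computability~\citep{forster2022}. CIC separates
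existence in its impredicative universe $\Prop$ from dependent pairs, so the axiom has
two readings. Writing $c \sim f$ when the program $c$ computes $f$, they are
\begin{align*}
  \ax{CT} &: \forall (f : \Nat \to \Nat).\ \exists (c : \Nat).\ c \sim f \\
  \CTS &: \Pi (f : \Nat \to \Nat).\ \Sigma (c : \Nat).\ c \sim f
\end{align*}
The first keeps the program inside a proof. The second hands it out, and so gives every
function a quotation. \citet{forster2021} observed that a classical axiom refutes
\ax{CT} when it is combined with a choice axiom, and left open whether either kind of
axiom is consistent with \ax{CT} on its own.

The question about choice is the harder one, because choice extracts a quoting function
from \ax{CT}. Such a function contradicts function
extensionality~\citep{troelstra1988}, which rules out models like that of
\citet{swan2021}. Yet it must respect the $\xi$ rule, i.e.\ computation under
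$\lambda$, which is lost when functions are realized by machine
indices~\citep{ishihara2018}. The closest result is due to \citet{pedrot2024}, who
proves that Martin-L\"of type theory is consistent with \CTS{} (see also
\citet{yamada2020}). His proof has two ingredients:
\begin{enumerate}
\item quotation operators that compute only on closed normal terms, and
\item a logical relation showing that the extended theory normalizes.
\end{enumerate}
This does not answer the question for CIC, for two reasons:
\begin{enumerate}
\item The theory is predicative. It has no impredicative $\Prop$, and hence no
  existential quantifier that hides its witness and for which choice is a real axiom.
\item The theorem does not say which further axioms can be added. Synthetic
  computability often assumes Markov's principle, and Lean builds in proof irrelevance.
\end{enumerate}

In this paper, we answer the question using two \emph{layers} that resemble those of \citet{hu2023}. They
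separate code at layer $0$ from computation at layer $1$, and let the upper layer
inspect the lower one. An inspection whose subject still awaits a substitution is
neutral, and their model remembers a piece of code together with the fact that it is
semantically well typed. Our layers lie entirely in the model.
Every semantic object has a code at layer $0$ and a set at layer $1$. The sets interpret
impredicativity, universes and inductive families. The codes can be inspected by
arbitrary algorithms. We obtain three results.
\begin{enumerate}
\item CIC is consistent with \CTS{}, global choice and Markov's principle, even if
  quotation is required to be injective.
\item In CIC, proof irrelevance refutes \CTS{}, and it refutes \ax{CT} together with
  choice. No function extensionality is needed.
\item If the model hides layer $0$ from layer $1$, then it validates \ax{CT} with
  excluded middle and extensionality instead.
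\end{enumerate}
To our knowledge the first two results are new. The third was
expected~\citep{forster2021,forster2022} and uses a variant of the standard assembly
model. We prove it because it completes a classification: over ten common axioms, there
are exactly two maximal ways to extend \ax{CT}. Recently, \citet{park2026} separated
global choice from excluded middle in dependent type theory. For CIC, such a separation
also follows from our first two results.

We begin with the calculus and the inconsistency proof. Then we build the model one
layer at a time, use it to validate the axioms, and finally adjust it to excluded
middle.

\section{The Calculus and Its Axioms}\label{sec:cic}

In this section, we fix a presentation of CIC and state the target theorems. It has
typed equivalence, as in \citet{lee2011}, and inductive families with
eliminators~\citep{dybjer1991,paulin1993}. We do not treat mutual, nested or
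coinductive types, nor the sort $\mathsf{SProp}$ of Rocq.

\subsection{Syntax and Typing Judgments}

The syntax is as follows:
\begin{align*}
  s, t, A, B &:= x \sep c \sep \Univ_i \sep \Pi(x : A).B \sep \lambda(x : A).t \sep t\ s
               \tag{Terms} \\
  \Gamma, \Delta &:= \cdot \sep \Gamma, x : A \tag{Contexts and telescopes}
\end{align*}
We write $\Prop$ for $\Univ_0$. Judgments are relative to a finite \emph{signature},
which lists constants $c$ with closed types, and equations
$\Delta \vdash s \approx t : A$. Contexts are assumed to be well formed. Let
$i \sqcup 0 := 0$, and $i \sqcup j := \max(i,j)$ for $j \geq 1$.
\begin{mathpar}
  \inferrule{ }{\Gamma \vdash \Univ_i : \Univ_{i+1}}

  \inferrule{x : A \in \Gamma}{\Gamma \vdash x : A}

  \inferrule{c : A \text{ in the signature}}{\Gamma \vdash c : A}

  \inferrule{\Gamma \vdash A : \Univ_i \\ \Gamma, x : A \vdash B : \Univ_j}
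  {\Gamma \vdash \Pi(x : A).B : \Univ_{i \sqcup j}}

  \inferrule{\Gamma, x : A \vdash t : B}
  {\Gamma \vdash \lambda(x : A).t : \Pi(x : A).B}

  \inferrule{\Gamma \vdash t : \Pi(x : A).B \\ \Gamma \vdash s : A}
  {\Gamma \vdash t\ s : B[s/x]}

  \inferrule{\Gamma \vdash t : A \\ \Gamma \vdash A \leq B}{\Gamma \vdash t : B}
\end{mathpar}
Subtyping is the least preorder that contains equivalence of types and
$\Univ_i \leq \Univ_{i+1}$, and that relates $\Pi$ types with equivalent domains and
related codomains. Equivalence $\Gamma \vdash s \approx t : A$ has the usual equivalence,
congruence and subsumption rules, all well-typed instances of the equations in the
signature, and the $\beta$ and $\eta$ rules. We display the last two, along with the
congruence rule $\xi$:
\begin{mathpar}
  \inferrule{\Gamma, x : A \vdash t : B \\ \Gamma \vdash s : A}
  {\Gamma \vdash (\lambda(x : A).t)\ s \approx t[s/x] : B[s/x]}

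  \inferrule{\Gamma \vdash t : \Pi(x : A).B}
  {\Gamma \vdash t \approx \lambda(x : A).t\ x : \Pi(x : A).B}

  \inferrule{\Gamma \vdash A \approx A' : \Univ_i \\ \Gamma, x : A \vdash t \approx t' : B}
  {\Gamma \vdash \lambda(x : A).t \approx \lambda(x : A').t' : \Pi(x : A).B}
\end{mathpar}

\subsection{Inductive Families}

A signature grows by axioms and by inductive declarations. A declaration has a level $k$,
a telescope $\Theta$ of parameters $\vec\theta$, a telescope $\Xi$ of indices $\vec\xi$,
and finitely many constructors. The $r$-th constructor has a telescope $\Delta_r$ of
arguments $\vec x$, result indices $\vec u_r$, and finitely many recursive arguments
$z_l$. Each $z_l$ has its own telescope $\Upsilon_{rl}$ of arguments $\vec y$ and its own
indices $\vec u_{rl}$. All these data are well typed in the preceding signature. If
$k \geq 1$, then the types in $\Delta_r$ and $\Upsilon_{rl}$ must lie in $\Univ_k$. The
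declaration adds the constants
\begin{align*}
  I &: \Pi\,\Theta\,\Xi.\ \Univ_k \\
  \con_r &: \Pi\,\Theta\,\Delta_r\,Z_r.\ I\ \vec\theta\ \vec u_r \\
  \elim_j &: \Pi\,\Theta\,(P : \Pi\,\Xi.\ I\ \vec\theta\ \vec\xi \to \Univ_j)\,
            (f_r : T_r)_r\ \Xi\,(w : I\ \vec\theta\ \vec\xi).\ P\ \vec\xi\ w
\end{align*}
where
\begin{align*}
  Z_r &:= (z_l : \Pi\,\Upsilon_{rl}.\ I\ \vec\theta\ \vec u_{rl})_l \\
  T_r &:= \Pi\,\Delta_r\,Z_r\,
        (h_l : \Pi\,\Upsilon_{rl}.\ P\ \vec u_{rl}\ (z_l\ \vec y))_l.\
        P\ \vec u_r\ (\con_r\ \vec\theta\ \vec x\ \vec z)
\end{align*}
It also adds, for each constructor, the equation
\begin{align*}
  \elim_j\ \vec\theta\ P\ \vec f\ \vec u_r\ (\con_r\ \vec\theta\ \vec x\ \vec z)
  \approx f_r\ \vec x\ \vec z\
  (\lambda\,\Upsilon_{rl}.\ \elim_j\ \vec\theta\ P\ \vec f\ \vec u_{rl}\ (z_l\ \vec y))_l
  \tag{$\iota$}
\end{align*}
If $k = 0$, then only $\elim_0$ is available, unless the declaration is a
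\emph{singleton}. This means that there is at most one constructor, and that each of its
variables $\vec x$ either has a type in $\Prop$ or is one of the result indices, at the
same type.

We assume that the signature begins with the usual types. $\Nat$, $+$ and $\Sigma$ have
$k \geq 1$. The propositions $\bot$, $\top$, $\wedge$, $=$ and the accessibility
predicate $\Acc$ are singletons, whereas $\vee$ and $\exists$ are not. The constructors
of $=$ and $\exists$ are called $\refl$ and $\ex$.

\subsection{Axioms and Target Theorems}

Fix an acceptable numbering $\varphi$ of the partial recursive functions and a closed
step-indexed interpreter $\ev : \Nat \to \Nat \to \Nat \to \Nat$ for it. We let
\begin{align*}
  c \cdot n \Downarrow m &:= \exists k.\ \ev\ c\ n\ k = \su\ m
  & c \sim f &:= \forall n.\ c \cdot n \Downarrow f\ n
\end{align*}
We use two properties of the interpreter. First, on numerals $\ev\ c\ n\ k$ is equivalent
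to a numeral that is computable from $c$, $n$ and $k$, and $\varphi_c(n) = m$ holds iff
this numeral is $m + 1$ for some $k$. Second, CIC proves that $c \cdot n \Downarrow m$ is
\emph{functional} in $m$. The interpreters of \citet{forster2021} are of this kind.

Besides \ax{CT}, we consider ten axioms, each at all universe levels. The
\emph{intensional} axioms are \CTS{} and
\begin{align*}
  \ax{AC} &: \forall A\,B\,R.\ (\forall (x : A).\exists (y : B).\ R\ x\ y) \to
            \exists f.\forall x.\ R\ x\ (f\ x) \tag{choice} \\
  \ax{GC} &: \Pi A\,P.\ (\exists (x : A).\ P\ x) \to \Sigma (x : A).\ P\ x
            \tag{global choice} \\
  \ax{INJ} &: \exists (q : (\Nat \to \Nat) \to \Nat).\forall f\,g.\ q\ f = q\ g \to f = g
             \tag{injection}
\end{align*}
\citet{bauer2015} gave a model of the last one based on infinite-time Turing machines.
The \emph{extensional} axioms are
\begin{align*}
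  \ax{PI} &: \forall (P : \Prop)\,(p\ p' : P).\ p = p' \tag{proof irrelevance} \\
  \ax{PE} &: \forall (P\ Q : \Prop).\ (P \leftrightarrow Q) \to P = Q
            \tag{propositional extensionality} \\
  \ax{FE} &: \forall A\,B\,(f\ g : \Pi(x : A).B\ x).\ (\forall x.\ f\ x = g\ x) \to f = g
            \tag{function extensionality} \\
  \ax{LEM} &: \forall (P : \Prop).\ P \vee \neg P \tag{excluded middle}
\end{align*}
The remaining two belong to neither group:
\begin{align*}
  \ax{MP} &: \forall (f : \Nat \to \Nat).\ \neg\neg(\exists n.\ f\ n = 0) \to
            \exists n.\ f\ n = 0 \tag{Markov's principle} \\
  \ax{UIP} &: \forall A\,(a\ b : A)\,(p\ p' : a = b).\ p = p'
             \tag{uniqueness of identity proofs}
\end{align*}

As for the usual set model of CIC, our metatheory is ZFC with inaccessible cardinals
$\kappa_1 < \kappa_2 < \cdots$. A set of axioms is consistent if no signature made of
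these axioms and inductive declarations has a closed term of type $\bot$. We aim at the
following theorems:
\begin{theorem}[Consistency of choice]\label{thm:choice}
  \ax{CT}, \ax{MP}, \ax{UIP} and all intensional axioms are jointly consistent.
\end{theorem}
\begin{theorem}[Incompatibility]\label{thm:clash}
  \ax{CT} is inconsistent with any intensional axiom and any extensional axiom taken
  together.
\end{theorem}
\begin{theorem}[Consistency of excluded middle]\label{thm:lem}
  \ax{CT}, \ax{MP}, \ax{UIP} and all extensional axioms are jointly consistent.
\end{theorem}
The three theorems immediately give the classification.
\begin{corollary}[Classification]\label{cor:class}
  A subset of the ten axioms is consistent with \ax{CT} iff it does not contain both an
  intensional and an extensional axiom.
\end{corollary}

\section{Quotation and Proof Irrelevance}\label{sec:clash}

In this section, we prove \Cref{thm:clash}, reasoning inside CIC throughout. Call
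$q : (\Nat \to \Nat) \to \Nat$ \emph{separating} if $q\ f = q\ g$ implies
$\forall n.\ f\ n = g\ n$.

\begin{lemma}\label{lem:sep}
  Under \ax{CT}, every intensional axiom implies that a separating function exists.
\end{lemma}
\begin{proof}
  This is immediate for \ax{INJ}. Each of the other three gives a $q$ with
  $\forall f.\ q\ f \sim f$, which is separating because $\Downarrow$ is functional.
\end{proof}

We also need the well-known fact that a search with a known solution can be run.
\citet{forster2021} attributes it to Werner and Monin.
\begin{lemma}\label{lem:mu}
  There is a term
  $\mu : \Pi (b : \Nat \to \Nat).\ (\exists k.\ b\ k \neq 0) \to \Sigma k.\ b\ k \neq 0$.
\end{lemma}
\begin{proof}
  Let $R\ k'\ k := (k' = \su\ k) \wedge (b\ k = 0)$. Then $b\ k \neq 0$ implies
  $\Acc\ R\ k$, and so does $\Acc\ R\ (\su\ k)$. Hence the hypothesis gives
  $\Acc\ R\ 0$. By recursion on this proof, we return $k$ if $b\ k \neq 0$ and move on to
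  $\su\ k$ otherwise.
\end{proof}

The idea of the next proof is to put this search under a binder, in a branch that is
taken only if the search succeeds. If it does succeed, proof irrelevance replaces the
local evidence by evidence from outside the binder. The search can then be evaluated
there, which changes the text of the function.

\begin{lemma}\label{lem:diag}
  If \ax{CT} holds and $q$ is separating, then both \ax{PI} and \ax{FE} are false.
\end{lemma}
\begin{proof}
  For $e : \Nat$, let $H_e\ k := \ev\ e\ e\ k$, and let
  $D_e : \Pi k.\ (H_e\ k = 0) + (H_e\ k \neq 0)$ be the evident decision. We define
  \begin{align*}
    P_e &:= \exists k.\ H_e\ k \neq 0
    & F_e\ p &:= \mathsf{pred}\ (H_e\ (\pi_1\ (\mu\ H_e\ p))) \\
    W_e &:= \forall k.\ H_e\ k \neq 0 \to P_e
    & w_e &:= \lambda k\,h.\ \ex\ k\ h
  \end{align*}
  Thus $W_e$ is a proposition, $w_e : W_e$, and $e \cdot e \Downarrow F_e\ p$ for every
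  $p : P_e$. For $w : W_e$ and $m : \Nat$, we further define
  \begin{align*}
    g_e\ w &:= \lambda k.\ \mathsf{case}\ D_e\ k\ \mathsf{of}\
             \mathsf{inl}\ \_ \Rightarrow 0 \sep \mathsf{inr}\ h \Rightarrow F_e\ (w\ k\ h) \\
    G_e\ m &:= \lambda k.\ \mathsf{case}\ D_e\ k\ \mathsf{of}\
             \mathsf{inl}\ \_ \Rightarrow 0 \sep \mathsf{inr}\ h \Rightarrow m \\
    d\ e &:= \mathsf{if}\ q\ (g_e\ w_e) = q\ (G_e\ 0)\ \mathsf{then}\ 1\ \mathsf{else}\ 0
  \end{align*}
  Our goal is $\bot$, so \ax{CT} lets us take an $e$ with $e \sim d$, and then a $k_0$
  with $H_e\ k_0 = \su\ (d\ e)$. This gives some $p : P_e$. By functionality,
  $F_e\ p' = d\ e$ for every $p' : P_e$. Under \ax{PI}, we compute
  \begin{align*}
    g_e\ w_e &= g_e\ (\lambda k\,h.\ p) \tag{\ax{PI} at $W_e$} \\
             &\approx G_e\ (F_e\ p) \tag{$\beta$ and congruence} \\
             &= G_e\ (d\ e)
  \end{align*}
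  Under \ax{FE} the same equation holds, because the two ends agree pointwise by cases on
  $D_e\ k$. Now we consider the test in $d\ e$.
  \begin{itemize}[label=Case]
  \item The test fails. Then $d\ e = 0$, so $g_e\ w_e = G_e\ 0$ and the test succeeds.
  \item The test succeeds. Then $d\ e = 1$, so $q\ (G_e\ 1) = q\ (G_e\ 0)$. Since $q$ is
    separating, $G_e\ 1\ k_0 = G_e\ 0\ k_0$. But $D_e\ k_0$ is a right injection, so
    $1 = 0$.
  \end{itemize}
  Both cases are absurd.
\end{proof}

\begin{proof}[Proof of \Cref{thm:clash}]
  In CIC, \ax{PE} implies \ax{PI}~\citep{forster2021}. So does
  \ax{LEM}~\citep{coquand1990,barbanera1996}; this is
  \texttt{proof\_irrelevance\_cci} in Rocq's library. Now apply
  \Cref{lem:sep,lem:diag}.
\end{proof}

The part about \ax{FE} is essentially the classical result of \citet{troelstra1988}. The
part about \ax{PI} shows that \CTS{} is refutable in Lean without any axiom, since proof
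irrelevance holds there by definition.

\section{Layer $0$: Code}\label{sec:code}

We now begin the construction of the model. We fix a finite signature, and in this
section we define an untyped calculus in which all of its terms will have code.

\subsection{Syntax and Reduction}

There is a code constructor for each $\con_r$ and a code eliminator for each $I$. Types
are erased to a placeholder $\bullet$.
\begin{align*}
  M, N, F &:= x \sep \lambda x.M \sep M\ N \sep \bullet \sep \con_r(\vec M) \sep
            \mathsf{E}_I(\vec F; M) \sep \delta_p(\vec M) \tag{Code terms}
\end{align*}
Here $p$ ranges over all natural numbers. The term $\delta_p(\vec M)$ runs the algorithm
$\varphi_p$ on the syntax of $\vec M$. We write $\gn{\cdot}$ for an effective numbering of
tuples of code terms up to renaming of bound variables. The reduction rules apply in any
context:
\begin{align*}
  (\lambda x.M)\ N &\rightsquigarrow M[N/x] \\
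  \lambda x.M\ x &\rightsquigarrow M \tag{$x$ not free in $M$} \\
  \mathsf{E}_I(\vec F; \con_r(\vec M, \vec N)) &\rightsquigarrow
    F_r\ \vec M\ \vec N\ (\lambda \vec y.\ \mathsf{E}_I(\vec F; N_l\ \vec y))_l
    \tag{$\con_r$ a constructor of $I$} \\
  \delta_p(\vec W) &\rightsquigarrow N
    \tag{$\vec W$ closed and normal, $N$ closed, $\varphi_p(\gn{\vec W}) = \gn{N}$}
\end{align*}
A term is \emph{normal} if no subterm matches one of the first three rules, and no
subterm is $\delta_p(\vec M)$ with $\vec M$ closed. This property is decidable and does not
depend on whether any $\varphi_p$ halts. Normal terms do not reduce. Letting $W$ range over
normal terms, the neutral ones are
\begin{align*}
  V &:= x \sep V\ W \sep \mathsf{E}_I(\vec W; V) \sep \delta_p(\vec W)
      \text{ with $\vec W$ not all closed} \tag{Neutral terms}
\end{align*}

The last rule is a form of Church's $\delta$~\citep{barendregt1984}, and
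\citet{pedrot2024} restricts quotation in the same way. The last kind of neutral term
plays the part of a blocked match on a global variable in \citet{hu2023}. Unlike them, we
identify code by its normal form, since it will have to respect $\beta$ and $\xi$.
Notice that all algorithms are present from the start. We may therefore choose one later
that refers to the reduction relation itself.

\subsection{Properties of Code}

\begin{lemma}[Confluence]
  Reduction is confluent and stable under substitution.
\end{lemma}
\begin{proof}
  The $\delta$ rules have closed sides, so they are stable under substitution, as are
  the others. A left-linear higher-order pattern rewriting system whose critical pairs are
  all trivial is confluent~\citep{oostrom1994}. Our rules are left-linear. The left side
  of a $\delta$ rule has only normal proper subterms and determines its right side, so it
  takes part in no overlap. The only overlaps are the two trivial ones between $\beta$ and
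  $\eta$.
\end{proof}

A \emph{code} is a convertibility class of code terms. All term formers and substitution
act on codes. A code is \emph{normalizing}, \emph{neutral} or \emph{closed} if it has a
normal, neutral or closed member, respectively. We write $\Nm$ for the set of normalizing
codes and $\Ne$ for the set of neutral ones.

\begin{lemma}\label{lem:code} $ $
  \begin{enumerate}
  \item A code has at most one normal member. Constructors are injective and disjoint on
    codes.
  \item Convertibility is recursively enumerable. The normal form of a normalizing code is
    computable from any member.
  \item No code is both closed and neutral. If $\vec M$ are normalizing and
    $\con_r(\vec M)$ is closed, then $\vec M$ are closed.
  \item If $V$ is neutral and $M, \vec M$ are normalizing, then $V\ M$ and
    $\mathsf{E}_I(\vec M; V)$ are neutral. So is $\delta_p(\vec M)$, unless all $\vec M$
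    are closed.
  \item Let $x$ be fresh. If $M\ x$ is normalizing, then so is $M$. If $M\ x = M'\ x$,
    then $M = M'$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) follows from confluence. For (2), single steps are recursively enumerable, and we
  enumerate the class until a normal term appears. For (3), reduction creates no free
  variables, so by confluence a closed normalizing code has a closed normal form. Every
  neutral term has a free variable, and the normal form of $\con_r(\vec M)$ consists of
  those of $\vec M$. (4) is by definition. For (5), $M = \lambda x.M\ x$. If $W$ is the
  normal form of $M\ x$, then $\lambda x.W$ is normal after at most one $\eta$ step.
\end{proof}

\section{Layer $1$: A Model of CIC}\label{sec:model}

In this section, we put sets on top of code and interpret the calculus of
\Cref{sec:cic}. Pairing a term with a set-theoretic value goes back to
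\citet{takahashi1967} and is related to the $\Lambda$-sets of \citet{altenkirch1993}. We
encode functions by traces, following \citet{aczel1999}, so that $\emptyset$ can serve as
a default value in every type, as in \citet{barras2012}. The important point for us is
that the value of a function may depend on the \emph{code} of its argument.

\subsection{Semantic Types}

An \emph{element} $a$ is a pair of a code $\cd(a)$ and an arbitrary set $\vl(a)$, its
value. It is closed if its code is. A \emph{semantic type} is a set of elements with
normalizing codes that contains $\Ne \times \{\emptyset\}$. Every element can be read as a
semantic type, and every element can be applied to any other:
\begin{align*}
  \El(a) &:= (\Ne \times \{\emptyset\}) \cup
           \{ b \in \vl(a) \sep b \text{ is an element and } \cd(b) \in \Nm \} \\
  g \cdot a &:= (\cd(g)\ \cd(a),\ \{ y \sep (a, y) \in \vl(g) \})
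\end{align*}
If $\vl(a)$ is already a semantic type, then $\El(a) = \vl(a)$. Given a semantic type $X$,
a family $F$ of semantic types over $X$, a code $M$ and a function $h$ from $X$ to
elements, we let
\begin{align*}
  \SPi(X, F) &:= \{ g \sep \vl(g) \text{ is a relation with domain included in } X
               \text{, and } \forall a \in X.\ g \cdot a \in F(a) \} \\
  \abs(M, h) &:= (M,\ \{ (a, y) \sep a \in X,\ y \in \vl(h(a)) \})
\end{align*}

\begin{lemma}[Functions]\label{lem:fun} $ $
  \begin{enumerate}
  \item $\SPi(X,F)$ is a semantic type.
  \item If $h(a) \in F(a)$ and $M\ \cd(a) = \cd(h(a))$ for all $a \in X$, then
    $\abs(M,h) \in \SPi(X,F)$ and $\abs(M,h) \cdot a = h(a)$.
  \item If $g, g' \in \SPi(X,F)$ and $g \cdot a = g' \cdot a$ for all $a \in X$, then
    $g = g'$.
  \item If every $F(a) \subseteq \Nm \times \{\emptyset\}$, then
    $\SPi(X,F) \subseteq \Nm \times \{\emptyset\}$.
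  \end{enumerate}
\end{lemma}
\begin{proof}
  For $g \in \SPi(X,F)$, we have
  $\vl(g) = \{ (a,y) \sep a \in X,\ y \in \vl(g \cdot a) \}$. This shows that $\SPi(X,F)$
  is a set, and it gives (4) and the equality of values in (3). For a fresh variable $x$,
  the element $(x, \emptyset)$ lies in $X$. Applying $g$ to it and using
  \Cref{lem:code}(5), we obtain that $\cd(g)$ is normalizing, and also the equality of
  codes in (3). If $V$ is neutral, then
  $(V,\emptyset) \cdot a = (V\ \cd(a), \emptyset) \in F(a)$ by \Cref{lem:code}(4), which
  completes (1). (2) holds by unfolding.
\end{proof}
We iterate $\SPi$, $\abs$ and this lemma along telescopes without further comment. Part (3)
will justify $\xi$ and $\eta$. It does not give \ax{FE}, because its hypothesis ranges over
open arguments as well.

The universes are the following semantic types, where $V_\kappa$ is a stage of the
cumulative hierarchy:
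\begin{align*}
  \mathcal{U}_0 &:= \Nm \times \mathcal{P}(\Nm \times \{\emptyset\})
  & \mathcal{U}_i &:= \Nm \times V_{\kappa_i} \quad (i \geq 1)
\end{align*}
Thus proofs have trivial values but keep their code. In this way $\Prop$ is impredicative
without being irrelevant.

\subsection{Interpretation of Terms}

Suppose that each constant $c$ is assigned a closed element $\intp{c}$. The erasure $|t|$
replaces $c$ by a closed member of $\cd\intp{c}$, replaces universes and $\Pi$ types by
$\bullet$, and drops the annotation of each $\lambda$. An environment $\rho$ maps variables
to elements, and $|t|[\rho]$ is the code obtained by substituting their codes. We interpret
all terms, whether they are well typed or not:
\begin{align*}
  \intp{x}\rho &:= \rho(x) \\
  \intp{c}\rho &:= \intp{c} \\
  \intp{\Univ_i}\rho &:= (\bullet, \mathcal{U}_i) \\
  \intp{\Pi(x : A).B}\rho &:=
    (\bullet,\ \SPi(\El\intp{A}\rho,\ a \mapsto \El\intp{B}(\rho, a/x))) \\
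  \intp{\lambda(x : A).t}\rho &:=
    \abs((\lambda x.|t|)[\rho],\ a \in \El\intp{A}\rho \mapsto \intp{t}(\rho, a/x)) \\
  \intp{t\ s}\rho &:= \intp{t}\rho \cdot \intp{s}\rho
\end{align*}

\begin{lemma}[Substitution]\label{lem:subst} $ $
  \begin{itemize}
  \item $\cd(\intp{t}\rho) = |t|[\rho]$, and $\intp{t}\rho$ depends only on what $\rho$
    assigns to the free variables of $t$.
  \item $\intp{t[\sigma]}\rho = \intp{t}(\intp{\sigma}\rho)$ for every simultaneous
    substitution $\sigma$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Induction on $t$. In the $\lambda$ case of the second statement, the codes agree by the
  first statement, because erasure commutes with substitution.
\end{proof}

\subsection{Semantic Judgments and Fundamental Theorem}

We write $\rho \vDash \Gamma$ if $\rho(x) \in \El\intp{A}\rho$ for all $x : A$ in $\Gamma$.
We use the same notation for a tuple and a telescope when the ambient environment is
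clear. The semantic judgments are
\begin{align*}
  \Gamma \vDash t : A &:= \forall \rho \vDash \Gamma.\ \intp{t}\rho \in \El\intp{A}\rho \\
  \Gamma \vDash s \approx t : A &:= \Gamma \vDash s : A \text{ and } \Gamma \vDash t : A
    \text{ and } \forall \rho \vDash \Gamma.\ \intp{s}\rho = \intp{t}\rho \\
  \Gamma \vDash A \leq B &:= \forall \rho \vDash \Gamma.\
    \El\intp{A}\rho \subseteq \El\intp{B}\rho
\end{align*}
An initial segment of the signature is \emph{interpreted} if $\intp{c}$ is a closed
element of $\El\intp{A}$ for each of its constants $c : A$, and each of its equations holds
semantically.

\begin{theorem}[Fundamental]\label{thm:fund}
  Every judgment derivable in an interpreted signature holds semantically.
\end{theorem}
\begin{proof}
  We do mutual induction on derivations. Assume $\rho \vDash \Gamma$. For rules that
  mention $x : A$ and $B$, let $X := \El\intp{A}\rho$ and
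  $F(a) := \El\intp{B}(\rho, a/x)$.
  \begin{itemize}[label=Case]
  \item Variables and constants hold by assumption. Universes hold because
    $\mathcal{U}_i \in V_{\kappa_{i+1}}$.
  \item $\Pi$ formation. If $j = 0$, apply \Cref{lem:fun}(4). Otherwise $X$ and all
    $F(a)$ are in $V_{\kappa_{i \sqcup j}}$ by IH, and so is $\SPi(X,F)$ by
    inaccessibility.
  \item $\lambda(x : A).t$. For $a \in X$,
    \begin{align*}
      & \intp{t}(\rho, a/x) \in F(a) \tag{by IH} \\
      & (\lambda x.|t|)[\rho]\ \cd(a) = \cd(\intp{t}(\rho, a/x))
        \tag{by $\beta$ and \Cref{lem:subst}}
    \end{align*}
    so \Cref{lem:fun}(2) applies.
  \item $t\ s$. By IH, $\intp{t}\rho \cdot \intp{s}\rho \in F(\intp{s}\rho)$, which is
    $\El\intp{B[s/x]}\rho$ by \Cref{lem:subst}.
  \item Subtyping and subsumption. Equal elements denote equal semantic types,
    $\mathcal{U}_i \subseteq \mathcal{U}_{i+1}$, and $\SPi(X,F)$ is monotone in $F$.
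  \item $\beta$. By the $\lambda$ case and \Cref{lem:fun}(2), the left side denotes
    $\intp{t}(\rho, \intp{s}\rho/x)$. This is $\intp{t[s/x]}\rho$ by \Cref{lem:subst}.
  \item $\eta$ and $\xi$. As in the $\lambda$ case, both sides lie in $\SPi(X,F)$ and we
    know their applications to every $a \in X$. These agree, so \Cref{lem:fun}(3) applies.
  \item An instance of an equation of the signature holds by IH and \Cref{lem:subst}. The
    remaining equivalence and congruence rules are immediate, as the model uses equality.
  \end{itemize}
\end{proof}

\subsection{Semantics of Inductive Families}\label{sec:ind}

Next we extend an interpreted signature by a declaration. Its telescopes and index terms
are already covered by \Cref{thm:fund}. From now on $\vec\theta$, $\vec\xi$, $\vec x$,
$\vec y$ and $\vec z$ also denote tuples of elements, and we write $\vec u_r(\vec x)$ and
$\vec u_{rl}(\vec x, \vec y)$ for the interpretations of the index terms. Fix
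$\vec\theta \vDash \Theta$. A constructor acts by
\begin{align*}
  \con_r[\vec x, \vec z] &:= (\con_r(\cd(\vec x), \cd(\vec z)),\ v)
  & v &:=
        \begin{cases}
          (r, \vl(\vec x), \vl(\vec z)) & \text{if } k \geq 1 \\
          \emptyset & \text{if } k = 0
        \end{cases}
\end{align*}
For $\vec\xi \vDash \Xi$, we let $X^0_{\vec\xi} := \Ne \times \{\emptyset\}$. For an ordinal
$\alpha > 0$, we write $X^{<\alpha}$ for the union of the earlier stages and let
\begin{align*}
  X^\alpha_{\vec\xi} := X^0_{\vec\xi} \cup
  \{ \con_r[\vec x, \vec z] \sep \vec x \vDash \Delta_r,\ \vec u_r(\vec x) = \vec\xi,\
  z_l \in \SPi(\Upsilon_{rl},\ \vec y \mapsto X^{<\alpha}_{\vec u_{rl}(\vec x, \vec y)})
  \text{ for all } l \}
\end{align*}
Take an infinite regular cardinal $\nu$ greater than the number of tuples
$\vec y \vDash \Upsilon_{rl}$ for all $r$, $l$ and $\vec x$, and let $X := X^{<\nu}$. Each
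recursive argument has fewer than $\nu$ results, so $X$ is closed under the constructors.

\begin{lemma}\label{lem:size}
  $X_{\vec\xi}$ is a semantic type and $(\bullet, X_{\vec\xi}) \in \mathcal{U}_k$.
\end{lemma}
\begin{proof}
  Constructors preserve normalization. If $k = 0$, all values are $\emptyset$. If
  $k \geq 1$, all telescopes involved denote sets in $V_{\kappa_k}$, so we can take
  $\nu < \kappa_k$. Then $\bigcup_{\vec\xi} X^\alpha_{\vec\xi} \in V_{\kappa_k}$ by
  induction on $\alpha \leq \nu$.
\end{proof}

Using \Cref{lem:fun}(2), we define
\begin{align*}
  \intp{I} &:= \abs(\lambda \vec\theta\,\vec\xi.\ \bullet,\
             (\vec\theta, \vec\xi) \mapsto (\bullet, X_{\vec\xi})) \\
  \intp{\con_r} &:= \abs(\lambda \vec\theta\,\vec x\,\vec z.\ \con_r(\vec x, \vec z),\
                  (\vec\theta, \vec x, \vec z) \mapsto \con_r[\vec x, \vec z])
\end{align*}
A \emph{decomposition} of $w \in X_{\vec\xi}$ is a triple $(r, \vec x, \vec z)$ with
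$\vec x, \vec z \vDash \Delta_r, Z_r$, with $\vec u_r(\vec x) = \vec\xi$, and with
$w = \con_r[\vec x, \vec z]$. The \emph{stage} of $w$ is the least $\alpha$ with
$w \in X^\alpha_{\vec\xi}$. An element of stage $0$ has no decomposition, by
\Cref{lem:code}(1). Any other has a \emph{descending} one, in which all
$z_l \cdot \vec y$ have smaller stages.

\begin{lemma}\label{lem:unique}
  If $k \geq 1$ or the declaration is a singleton, then decompositions are unique.
\end{lemma}
\begin{proof}
  The code of $w$ determines $r$ and the codes of $\vec x, \vec z$. If $k \geq 1$, its
  value determines their values. In a singleton, the proofs among $\vec x$ and all
  $\vec z$ have value $\emptyset$, and the other $\vec x$ are components of $\vec\xi$.
\end{proof}

\begin{lemma}\label{lem:ind}
  The extension of an interpreted signature by a declaration is interpreted.
\end{lemma}
\begin{proof}
  It remains to treat $\elim_j$. Fix $P$ and $\vec f$ in the interpretations of their
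  types. By recursion on the stage of $w \in X_{\vec\xi}$, we define
  $\rec(\vec\xi, w) \in \El(P \cdot \vec\xi \cdot w)$ with code
  $\mathsf{E}_I(\cd(\vec f); \cd(w))$.
  \begin{itemize}[label=Case]
  \item $w$ has stage $0$. The required code is neutral by \Cref{lem:code}(4). Paired with
    the value $\emptyset$, it belongs to every semantic type.
  \item Otherwise, choose a descending decomposition and let
    \begin{align*}
      h_l &:= \abs(\lambda \vec y.\ \mathsf{E}_I(\cd(\vec f); \cd(z_l)\ \vec y),\
            \vec y \mapsto \rec(\vec u_{rl}(\vec x, \vec y), z_l \cdot \vec y)) \\
      \rec(\vec\xi, w) &:= f_r \cdot \vec x \cdot \vec z \cdot \vec h
    \end{align*}
    By IH and \Cref{lem:fun}(2), $h_l$ lies in the type that $f_r$ expects, so the result
    lies in $\El(P \cdot \vec\xi \cdot w)$. It has the required code by the reduction rule
    for $\mathsf{E}_I$.
  \end{itemize}
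  We let $\intp{\elim_j}$ be the abstraction of $\rec$ with the closed code
  $\lambda \vec\theta\,P\,\vec f\,\vec\xi\,w.\ \mathsf{E}_I(\vec f; w)$.

  Both sides of ($\iota$) are typable without ($\iota$), so they lie in the right semantic
  type by \Cref{thm:fund}. The left side denotes $\rec(\vec\xi, w)$, and the environment
  supplies some decomposition of $w$. By \Cref{lem:fun}(3), the right side denotes
  $f_r \cdot \vec x \cdot \vec z \cdot \vec h$ for that decomposition. If decompositions
  are unique, this is the definition of $\rec$. Otherwise $j = 0$ by \Cref{lem:unique}, so
  both values are $\emptyset$, and the codes agree by the reduction rule.
\end{proof}

\section{Inspecting Code}\label{sec:inspect}

So far the model has made no use of $\delta_p$. In this section, we use it to reduce each
axiom to a computation on closed code, and so prove \Cref{thm:choice}.

\subsection{The Inspection Lemma}

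A function in the model must act on all elements, including open ones. The next lemma
says that it is enough to describe it on closed elements. There it may look at the syntax
of its arguments in any effective way.

\begin{lemma}[Inspection]\label{lem:inspect}
  Let $\Delta$ be a nonempty telescope and $B$ a term, over any ambient environment.
  Suppose that to every closed tuple $\vec a \vDash \Delta$ we assign a closed element
  $h(\vec a) \in \El\intp{B}\vec a$. Suppose also that one algorithm computes a closed
  member of $\cd(h(\vec a))$ from the normal forms of $\cd(\vec a)$, for all such
  $\vec a$. Then $\El\intp{\Pi\,\Delta.\ B}$ has a closed element $g$ with
  $g \cdot \vec a = h(\vec a)$ for all closed $\vec a \vDash \Delta$.
\end{lemma}
\begin{proof}
  Let $\varphi_p$ be the algorithm. For a tuple $\vec a \vDash \Delta$ that is not closed,
  let $h(\vec a) := (\delta_p(\cd(\vec a)), \emptyset)$. This code is neutral by
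  \Cref{lem:code}(4), so $h(\vec a) \in \El\intp{B}\vec a$. For a closed tuple, the normal
  forms are closed and the $\delta$ rule gives $\delta_p(\cd(\vec a)) = \cd(h(\vec a))$.
  Hence $g := \abs(\lambda \vec x.\ \delta_p(\vec x), h)$ works by \Cref{lem:fun}(2).
\end{proof}
Only the code of the result has to be computable. Its value may be chosen freely, which is
what we will need for global choice.

To apply the lemma, we must know the closed elements of the basic types. We write
$\overline{n}$ for the interpretation of the $n$-th numeral, and $\refl$ also for the element
$\refl[\,]$.

\begin{lemma}[Closed elements]\label{lem:closed} In any environment,
  \begin{enumerate}
  \item $\bot$ has no closed element;
  \item the closed elements of $\Nat$ are the $\overline{n}$, and every element of $\Nat$ is
    determined by its code;
  \item $s = t$ has a closed element iff $s$ and $t$ denote the same element, and then
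    $\refl$ is the only one;
  \item a closed element of $\exists (x : A).B$ is $\ex[a,b]$ for closed elements $a$ of
    $A$ and $b$ of $B$ at $a$;
  \item $\neg A$ has a closed element iff $A$ has none.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By \Cref{lem:code}(3), a closed element of an inductive type does not have stage $0$,
  and all components of its decompositions are closed. This gives (1), (3) and (4). Both
  parts of (2) follow by induction on stages. For (5), closed elements of $\neg A$ and $A$
  would give one of $\bot$ by application. Conversely, if $A$ has no closed element, then
  \Cref{lem:inspect} applies with the empty assignment.
\end{proof}

In particular, a closed element $f$ of $\Nat \to \Nat$ determines a function $f^*$ on
numbers by $f \cdot \overline{n} = \overline{f^*(n)}$. By \Cref{lem:code}(2), we can compute
$f^*(n)$ from $n$ and the normal form $W_f$ of $\cd(f)$. The $s$-$m$-$n$ theorem, in its
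one-one form~\citep{rogers1967}, gives an injective computable function $\mathsf{ix}$ such
that $\varphi_{\mathsf{ix}(\gn{W_f})} = f^*$ for every such $f$.

\subsection{Semantic Rules for the Axioms}

\begin{lemma}[Quotation]\label{lem:quote}
  The following constants can be interpreted:
  \begin{align*}
    \quo &: (\Nat \to \Nat) \to \Nat \\
    \mathsf{run} &: \forall f\,n.\ (\quo\ f) \cdot n \Downarrow f\ n \\
    \mathsf{inj} &: \forall f\,g.\ \quo\ f = \quo\ g \to f = g
  \end{align*}
\end{lemma}
\begin{proof}
  We apply \Cref{lem:inspect} three times, so all arguments below are closed.
  \begin{itemize}[label=Case]
  \item $\quo$. We send $f$ to $\overline{c}$, where $c := \mathsf{ix}(\gn{W_f})$.
  \item $\mathsf{run}$. The arguments are some $f$ and $\overline{n}$. Since
    $\varphi_c(n) = f^*(n)$, a search finds the least $k$ for which $\ev\ c\ n\ k$ is
    equivalent to the numeral $f^*(n) + 1$. Then
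    \begin{align*}
      \intp{\ev} \cdot (\intp{\quo} \cdot f) \cdot \overline{n} \cdot \overline{k}
      &= \intp{\ev} \cdot \overline{c} \cdot \overline{n} \cdot \overline{k} \\
      &= \overline{f^*(n) + 1} \tag{by \Cref{thm:fund}} \\
      &= \intp{\su} \cdot (f \cdot \overline{n})
    \end{align*}
    so we return $\ex[\overline{k}, \refl]$.
  \item $\mathsf{inj}$. By \Cref{lem:closed}(3) and the injectivity of $\mathsf{ix}$, the
    elements $f$ and $g$ have the same code. For every element $a$ of $\Nat$, closed or not,
    $f \cdot a$ and $g \cdot a$ therefore have the same code, and are equal by
    \Cref{lem:closed}(2). Hence $f = g$ by \Cref{lem:fun}(3), and we return $\refl$.
  \end{itemize}
\end{proof}

\begin{lemma}\label{lem:axioms}
  \ax{GC}, \ax{MP} and \ax{UIP} can be interpreted.
\end{lemma}
\begin{proof}
  Again we use \Cref{lem:inspect} and assume closed arguments.
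  \begin{itemize}[label=Case]
  \item \ax{GC}. The arguments are $A$, $P$ and a closed element $w$ of
    $\exists (x : A).P\ x$. Using choice in the metatheory, we pick a decomposition
    $w = \ex[a,b]$ and return the pair of $a$ and $b$ in $\Sigma (x : A).P\ x$. Its code
    does not depend on the decomposition. We compute it by renaming the head constructor in
    the normal form of $\cd(w)$.
  \item \ax{MP}. The arguments are $f$ and a closed element of
    $\neg\neg \exists n.\ f\ n = 0$. Applying \Cref{lem:closed}(5) twice, we see that
    $\exists n.\ f\ n = 0$ has a closed element. By parts (2) to (4) of that lemma, $f^*$ has
    a zero. We search for the least zero $n$ and return $\ex[\overline{n}, \refl]$.
  \item \ax{UIP}. Both proofs are $\refl$ by \Cref{lem:closed}(3), so we return $\refl$.
  \end{itemize}
\end{proof}

\begin{proof}[Proof of \Cref{thm:choice}]
  Consider a signature made of the listed axioms and inductive declarations. We insert the
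  constants of \Cref{lem:quote} after the basic types, and interpret the entries in order by
  \Cref{lem:ind,lem:quote,lem:axioms}. The axioms \ax{CT}, \CTS{} and \ax{INJ} are provable
  from the inserted constants, and \ax{AC} is provable from \ax{GC}. We interpret each of
  them by the element that its proof denotes. By \Cref{thm:fund,lem:subst}, a closed term of
  type $\bot$ would denote a closed element of $\bot$, contradicting \Cref{lem:closed}(1).
\end{proof}

\section{Hiding the Code Layer}\label{sec:hide}

In this section, we prove \Cref{thm:lem}. By \Cref{thm:clash}, we must give up inspection,
so we let layer $1$ see only values. Code remains only as evidence that functions are
computable. The result is a model in assemblies~\citep{luo1994}, except that propositions
are the double-negation stable truth values of the effective topos~\citep{hyland1982}.

\subsection{Adjustments to the Model}

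We write $a \simeq b$ if $\vl(a) = \vl(b)$, and extend this notation to tuples and
environments. We make four changes to \Cref{sec:model}.
\begin{enumerate}
\item $\Nm$ is now the set of all codes, and $\Ne$ is empty.
\item Traces are indexed by values. That is, $(a,y)$ becomes $(\vl(a),y)$ in the
  definitions of $g \cdot a$ and $\abs$, and in $\SPi(X,F)$ the domain of $\vl(g)$ is
  included in the set of values of $X$.
\item $\mathcal{U}_0 := \Nm \times \{\emptyset, \True\}$, where
  $\True := \Nm \times \{\emptyset\}$.
\item In $\Gamma \vDash s \approx t : A$, we only require
  $\intp{s}\rho \simeq \intp{t}\rho$.
\end{enumerate}
Now $\El(a)$ depends only on $\vl(a)$, and application respects $\simeq$. By induction on
$t$, $\rho \simeq \rho'$ implies $\intp{t}\rho \simeq \intp{t}\rho'$. We only consider
families $F$ with $F(a) = F(a')$ whenever $a \simeq a'$.

We reexamine \Cref{lem:fun}. Part (1) needs only the argument that $\SPi(X,F)$ is a set.
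Part (2) holds provided that $h$ respects $\simeq$. Part (3) holds with $\simeq$ in both the
hypothesis and the conclusion, by the same argument about values. Part (4) becomes the
following statement: if every $F(a)$ is $\emptyset$ or $\True$, then $\SPi(X,F)$ is $\True$
when all $F(a)$ are $\True$, and is $\emptyset$ otherwise. Indeed, in the first case the
condition on $g$ says exactly that $\vl(g) = \emptyset$. \Cref{lem:subst} is unchanged.
With these versions, the proof of \Cref{thm:fund} goes through case by case. In the
congruence rules, we use that $\simeq$ is respected by application and preserves semantic
types.

\subsection{Adjustments to Inductive Families}

In the definitions of stages and decompositions, we replace $\vec u_r(\vec x) = \vec\xi$ by
$\vec u_r(\vec x) \simeq \vec\xi$. If $k = 0$, we also enlarge each nonempty
$X^\alpha_{\vec\xi}$ to $\True$, so that all of its elements have the same stage, which we
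call the stage of $\vec\xi$. The family depends only on the values of $\vec\theta$ and
$\vec\xi$. \Cref{lem:size} and the definitions of $\intp{I}$ and $\intp{\con_r}$ carry over.

\begin{lemma}\label{lem:ind-ext}
  In the adjusted model, the extension of an interpreted signature by a declaration is
  interpreted.
\end{lemma}
\begin{proof}
  We construct the eliminators. For a declaration in $\Prop$, their code can no longer read
  the proof being eliminated. Let $\ast := (\bullet, \emptyset)$.
  \begin{itemize}[label=Case]
  \item $k \geq 1$. Decompositions are unique as before, and we define $\rec$ as in
    \Cref{lem:ind}. Simultaneously, we show by induction on stages that $\rec$ respects
    $\simeq$ in $\vec\theta$, $P$, $\vec f$, $\vec\xi$ and $w$. The IH justifies the
    abstractions $h_l$. If $w \simeq w'$, their decompositions have the same $r$ and the same
    values. Then $h_l \simeq h'_l$ by IH and \Cref{lem:fun}(3), so the results have the same
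    value. The equation ($\iota$) follows as before.

  \item $k = 0$ and $j = 0$. We show $\El(P \cdot \vec\xi \cdot w) = \True$ by induction on
    the stage of $\vec\xi$. Take $r$, $\vec x$ and $\vec z$ that generate $\vec\xi$ at this
    stage. By IH, $\ast$ lies in the type of each $h_l$. So
    $f_r \cdot \vec x \cdot \vec z \cdot \vec{\ast}$ inhabits the proposition in question,
    because $w \simeq \con_r[\vec x, \vec z]$. Hence the type of $\elim_0$ denotes $\True$,
    and we let $\intp{\elim_0} := \ast$. Both sides of ($\iota$) have value $\emptyset$.

  \item $k = 0$ and $j \geq 1$, so the declaration is a singleton. Without a constructor,
    every $X_{\vec\xi}$ is empty and we abstract the empty function. Otherwise, let
    $\vec x(\vec\xi)$ assign $\ast$ to each proof variable of $\Delta_1$, and the
    corresponding component of $\vec\xi$ to each other variable. If $\vec x$ generates
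    $\vec\xi$, then $\vec x(\vec\xi) \simeq \vec x$. Moreover
    $\vec x(\vec\xi) \vDash \Delta_1$, by induction along the telescope: an inhabited
    proposition contains $\ast$, and an index variable has the type of its index.

    A fixed-point combinator gives a closed code $R$ that satisfies the following equation,
    where the variables stand for codes and $\vec x(\vec\xi)$ uses $\bullet$ for proofs:
    \begin{align*}
      R\ \vec\theta\ f\ \vec\xi = f\ \vec x(\vec\xi)\ \vec\bullet\
      (\lambda \vec y.\ R\ \vec\theta\ f\ |\vec u_{1l}|[\vec x(\vec\xi)/\vec x])_l
    \end{align*}
    By recursion on the stage of $\vec\xi$, we define $\rec(\vec\xi)$ with code
    $R\ \cd(\vec\theta)\ \cd(f)\ \cd(\vec\xi)$:
    \begin{align*}
      \rec(\vec\xi) := f \cdot \vec x(\vec\xi) \cdot \vec{\ast} \cdot \vec h
    \end{align*}
    Here $h_l$ abstracts $\vec y \mapsto \rec(\vec u_{1l}(\vec x(\vec\xi), \vec y))$, with the
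    $l$-th $\lambda$ of the equation as its code. These indices have smaller stages, because
    stages depend only on values. As in the first case, the same induction shows that $\rec$
    respects $\simeq$ and that $\rec(\vec\xi) \in \El(P \cdot \vec\xi \cdot w)$ for all
    $w \in X_{\vec\xi}$. We abstract it with the code
    $\lambda \vec\theta\,P\,f\,\vec\xi\,w.\ R\ \vec\theta\ f\ \vec\xi$. Finally, ($\iota$)
    holds up to $\simeq$, since $\vec x \simeq \vec x(\vec u_1(\vec x))$ and
    $z_l \simeq \ast$.
  \end{itemize}
\end{proof}

\subsection{Consistency of Excluded Middle}

\begin{proof}[Proof of \Cref{thm:lem}]
  Every proposition denotes $\True$ or $\emptyset$, and we call it true in the first case. By
  the preceding definitions, the connectives and quantifiers have their classical meaning
  over the elements of the model, and $s = t$ is true iff its sides have the same value. All
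  axioms in the theorem are propositions. It suffices to show that they are true, for then
  $\ast$ interprets them.
  \begin{itemize}[label=Case]
  \item \ax{LEM} and \ax{MP} hold because the metatheory is classical.
  \item \ax{PI} and \ax{UIP} hold because all proofs have value $\emptyset$.
  \item \ax{PE} holds because equivalent propositions are both $\True$ or both $\emptyset$.
  \item \ax{FE} is the adjusted \Cref{lem:fun}(3).
  \item \ax{CT}. The elements of $\Nat$ are now exactly the $\overline{n}$. So every element
    $f$ of $\Nat \to \Nat$ determines a function $f^*$, and $f^*(n)$ is the unique $m$ with
    $\cd(f)\ \cd(\overline{n}) = \cd(\overline{m})$. By \Cref{lem:code}(1) and (2), $f^*$ is
    recursive, say $f^* = \varphi_c$. By the first property of $\ev$ and \Cref{thm:fund},
    $\overline{c} \sim f$ is true.
  \end{itemize}
  Together with \Cref{lem:ind-ext}, this interprets the whole signature. Since $\bot$ denotes
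  $\emptyset$, it has no closed term.
\end{proof}

All three target theorems are now proved, and with them \Cref{cor:class}. The two maximal
consistent extensions of \ax{CT} are modeled over the same code layer: the intensional one
when layer $1$ may inspect it, and the extensional one when it may not.

\begin{thebibliography}{99}

\bibitem[Aczel(1999)]{aczel1999}
Peter Aczel. 1999. On relating type theories and set theories. In \emph{TYPES 1998}, LNCS
1657. Springer.

\bibitem[Altenkirch(1993)]{altenkirch1993}
Thorsten Altenkirch. 1993. \emph{Constructions, Inductive Types and Strong Normalization}.
Ph.D. thesis, University of Edinburgh.

\bibitem[Barbanera and Berardi(1996)]{barbanera1996}
Franco Barbanera and Stefano Berardi. 1996. Proof-irrelevance out of excluded-middle and
choice in the calculus of constructions. \emph{Journal of Functional Programming} 6, 3.

\bibitem[Barendregt(1984)]{barendregt1984}
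Henk Barendregt. 1984. \emph{The Lambda Calculus: Its Syntax and Semantics}. North-Holland.

\bibitem[Barras(2012)]{barras2012}
Bruno Barras. 2012. \emph{Semantical Investigations in Intuitionistic Set Theory and Type
Theories with Inductive Families}. Habilitation thesis, Universit\'e Paris Diderot.

\bibitem[Bauer(2015)]{bauer2015}
Andrej Bauer. 2015. An injection from the Baire space to natural numbers.
\emph{Mathematical Structures in Computer Science} 25, 7.

\bibitem[Coquand(1990)]{coquand1990}
Thierry Coquand. 1990. Metamathematical investigations of a calculus of constructions. In
\emph{Logic and Computer Science}. Academic Press.

\bibitem[Dybjer(1991)]{dybjer1991}
Peter Dybjer. 1991. Inductive sets and families in Martin-L\"of's type theory and their
set-theoretic semantics. In \emph{Logical Frameworks}. Cambridge University Press.

\bibitem[Forster(2021)]{forster2021}
Yannick Forster. 2021. Church's thesis and related axioms in Coq's type theory. In
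\emph{CSL 2021}, LIPIcs 183. arXiv:2009.00416.

\bibitem[Forster(2022)]{forster2022}
Yannick Forster. 2022. Parametric Church's thesis: synthetic computability without choice.
In \emph{LFCS 2022}, LNCS 13137. arXiv:2112.11781.

\bibitem[Hu and Pientka(2023)]{hu2023}
Jason Z. S. Hu and Brigitte Pientka. 2023. Layered modal type theories. Technical report,
arXiv.

\bibitem[Hyland(1982)]{hyland1982}
J. M. E. Hyland. 1982. The effective topos. In \emph{The L. E. J. Brouwer Centenary
Symposium}. North-Holland.

\bibitem[Ishihara et~al.(2018)]{ishihara2018}
Hajime Ishihara, Maria Emilia Maietti, Samuele Maschio, and Thomas Streicher. 2018.
Consistency of the intensional level of the Minimalist Foundation with Church's thesis and
axiom of choice. \emph{Archive for Mathematical Logic} 57.

\bibitem[Lee and Werner(2011)]{lee2011}
Gyesik Lee and Benjamin Werner. 2011. Proof-irrelevant model of CC with predicative
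induction and judgmental equality. \emph{Logical Methods in Computer Science} 7, 4.

\bibitem[Luo(1994)]{luo1994}
Zhaohui Luo. 1994. \emph{Computation and Reasoning: A Type Theory for Computer Science}.
Oxford University Press.

\bibitem[van Oostrom and van Raamsdonk(1994)]{oostrom1994}
Vincent van Oostrom and Femke van Raamsdonk. 1994. Weak orthogonality implies confluence:
the higher-order case. In \emph{LFCS 1994}, LNCS 813. Springer.

\bibitem[Park(2026)]{park2026}
Sewon Park. 2026. Global choice without excluded middle in dependent type theory.
arXiv:2610.37498.

\bibitem[Paulin-Mohring(1993)]{paulin1993}
Christine Paulin-Mohring. 1993. Inductive definitions in the system Coq: rules and
properties. In \emph{TLCA 1993}, LNCS 664. Springer.

\bibitem[P\'edrot(2024)]{pedrot2024}
Pierre-Marie P\'edrot. 2024. ``Upon this quote I will build my Church thesis''. In
\emph{LICS 2024}. ACM.

\bibitem[Rogers(1967)]{rogers1967}
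Hartley Rogers. 1967. \emph{Theory of Recursive Functions and Effective Computability}.
McGraw-Hill.

\bibitem[Swan and Uemura(2021)]{swan2021}
Andrew W. Swan and Taichi Uemura. 2021. On Church's thesis in cubical assemblies.
\emph{Mathematical Structures in Computer Science} 31, 10.

\bibitem[Takahashi(1967)]{takahashi1967}
Moto-o Takahashi. 1967. A proof of cut-elimination theorem in simple type-theory.
\emph{Journal of the Mathematical Society of Japan} 19, 4.

\bibitem[Troelstra and van Dalen(1988)]{troelstra1988}
Anne S. Troelstra and Dirk van Dalen. 1988. \emph{Constructivism in Mathematics}.
North-Holland.

\bibitem[Yamada(2020)]{yamada2020}
Norihiro Yamada. 2020. Game semantics of Martin-L\"of type theory, part III: its
consistency with Church's thesis. Preprint, arXiv.

\end{thebibliography}

\end{document}
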